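# A continuum of non-quasi-isometric groups with the same spectral measure and the same growth function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudko and Grigorchuk exhibited a continuum of pairwise non-quasi-isometric amenable groups, generated by four involutions $a,b,c,d$ with $bcd=1$, whose Markov operators have spectrum $[-\frac12,0]\cup[\frac12,1]$. They asked whether the spectral measure determines a Cayley graph. We construct a continuum of pairwise non-quasi-isometric solvable groups, with generators of the same kind and the same spectrum, whose spectral measures are all equal. Their growth functions are also equal, and their Markov operators are unitarily equivalent. The construction also gives such families of 2-generated groups and of 3-regular Cayley graphs.

## 1. Introduction

Let $\Gamma$ be a group with a finite symmetric generating set $S$. Its Cayley graph joins $g$ to $g\sigma$ for $\sigma\in S$. The Markov operator on $\ell^2(\Gamma)$ is
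$$(Mf)(g)=\frac1{|S|}\sum_{\sigma\in S}f(g\sigma).$$
The *spectral measure* $\mu$ of $(\Gamma,S)$ is defined by $\int x^n\,d\mu=\langle M^n\delta_1,\delta_1\rangle$ for $n\ge0$. Its support is the spectrum of $M$. Two spectral measures are equal exactly when the simple random walks have the same return probability at every time. The *growth function* assigns to $n$ the cardinality of the ball of radius $n$.

### Previous results

Dudko and Grigorchuk [DG] proved that Grigorchuk's groups $G_\omega$ include a continuum of pairwise non-quasi-isometric groups with spectrum $[-\frac12,0]\cup[\frac12,1]$. Using P. Hall's groups, they also found a continuum of non-isomorphic 2-generated torsion-free solvable groups with spectrum $[-1,1]$. Their Question 1 asks whether the spectral measure determines the Cayley graph up to isometry.

Grigorchuk, Nagnibeda and Pérez [GNP] extended the first result to spinal groups, obtaining uncountable non-quasi-isometric families with spectrum $[-2^{1-m},0]\cup[1-2^{1-m},1]$ for each $m\ge2$. They computed spectral measures for the Schreier graphs, but for the Cayley graphs their result concerns the spectrum as a set. De la Harpe [dlH] gave pairs of infinite Cayley graphs with unitarily equivalent adjacency operators, and described an uncountable family of Schreier graphs from [GNP] with this property.

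*Finite* families with equal spectral measures can be extracted from older work. There are non-isomorphic cospectral finite Cayley graphs [Ba]. There are also non-quasi-isometric groups acting simply transitively on the vertices of $\tilde A_2$-buildings of the same order [CMSZ, KL], and their spectral measure depends only on that order [CM]. Each order gives only finitely many such groups. I know of no earlier infinite family of pairwise non-quasi-isometric groups with one spectral measure.

### The new result

**Theorem 1.** *There are solvable groups $\Gamma_\xi$, $\xi\in\{0,1\}^{\mathbb N}$, each generated by four involutions $a,b,c,d$ with $bcd=1$, with the following properties. The subgroup $\Gamma_\xi^+=\langle ab,ac\rangle$ has index $2$ and is centre-by-metabelian, and:*

1. *$\Gamma_\xi$ and $\Gamma_{\xi'}$ are quasi-isometric if and only if $\xi_n=\xi'_n$ for all but finitely many $n$.*
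2. *In each of the three families*
$$(\Gamma_\xi,\{a,b,c,d\}),\qquad(\Gamma_\xi,\{a,b,c\}),\qquad(\Gamma_\xi^+,\{ab,ac,ba,ca\}),$$
*the spectral measure, the growth function and the unitary equivalence class of $M$ are independent of $\xi$.*
3. *The spectrum is $[-\frac12,0]\cup[\frac12,1]$ in the first family and $[-1,1]$ in the third.*

Thus a single spectral measure is shared by continuum many quasi-isometry classes, even when the exact growth function is also prescribed. This strengthens the main conclusion of [DG] and answers its Question 1 negatively. The cardinality is the largest possible. The degree $3$ in the second family is the smallest possible, since connected Cayley graphs of degree at most $2$ are finite or lines.

Our groups have torsion and exponential growth. We make no claim about the spectral measures of the groups $G_\omega$ or of Hall's torsion-free groups, which are the subject of Question 2 of [DG].

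### Method

The groups $\Gamma_\xi^+$ are central quotients of a mod $2$ version of Hall's group [Ha]. Its Cayley graph has automorphisms that act transitively on the central elements of each "degree". This permits a counting argument in the spirit of Sunada [Su].

To distinguish the quotients, we use an incidence graph at infinity together with the Eskin–Fisher–Whyte theorem on quasi-isometries of Diestel–Leader graphs (Theorem 8 below). We then make independent choices at widely separated scales, as in [Gr, Bo].

## 2. The groups and their graphs

Put $\mathbb K=\mathbb F_2((s))$, $\mathcal O=\mathbb F_2[[s]]$ and $u=s^{-1}$. Let $P$ be the $\mathcal O$-module $\mathbb K/\mathcal O$. We identify $w\in P$ with its polynomial representative $\sum_{k\ge1}w_ku^k$, and we set $\deg0=0$.

The finite submodules of $P$ are $P_m=\{w:\deg w\le m\}$ for $m\ge0$. The compact group $\mathcal O^\times$ acts transitively on $P_m\setminus P_{m-1}$ for each $m\ge1$. A *disc* is a coset of some $P_m$. Two discs that meet are nested.

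Let $N$ be the group generated by a central copy of $P$ and involutions $x_i$, $i\in\mathbb Z$, subject to
$$[x_i,x_j]=u^{|i-j|}\in P\qquad(i\ne j).$$
For a finite set $J\subset\mathbb Z$, let $x_J$ be the product of the $x_i$, $i\in J$, in increasing order. Each element of $N$ is uniquely of the form $wx_J$ with $w\in P$. Indeed, $N$ is the central extension of $\bigoplus_{\mathbb Z}\mathbb F_2$ by $P$ defined by the bilinear cocycle $(f,f')\mapsto\sum_{i>j}f_if'_ju^{i-j}$.

The isometry group $D$ of $\mathbb Z$ is generated by $a(i)=1-i$ and $b(i)=-i$. It acts on $N$ by permuting the indices and fixing $P$. Define
$$G=N\rtimes D,\qquad d=x_0,\qquad c=bd,\qquad t=ab,\qquad G^+=N\rtimes\langle t\rangle .$$
Then $G$ is solvable and $P$ is central. The involutions $a,b,c,d$ generate $G$ and satisfy $bcd=1$. The index-two subgroup $G^+$ is generated by $ab=t$ and $ac=tx_0$, and $G^+/P\cong(\mathbb Z/2)\wr\mathbb Z$. We study the quotients $G/H$ and $G^+/H$ for subgroups $H\le P$.

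Let $X$ be the graph with vertices $(i,\nu\langle x_i\rangle)$, where $i\in\mathbb Z$ and $\nu\in N$. For every $i$ and $\nu$, join $(i,\nu\langle x_i\rangle)$ to $(i+1,\nu\langle x_{i+1}\rangle)$. The first coordinate is the *height* $h$. The group $G$ acts on $X$, with $N$ acting by left multiplication and $D$ acting on both coordinates. The subgroup $G^+$ is transitive on vertices and preserves height differences.

The stabilizer of $o=(0,\langle x_0\rangle)$ is $\{1,b,c,d\}$, and it permutes the four neighbours of $o$ simply transitively. The element $a$ reverses the oriented edge $e$ from $o$ to $(1,\langle x_1\rangle)$. Hence $X$ is connected, and $G$ acts simply transitively on its oriented edges. The same holds for $G/H$ acting on $X_H=X/H$. In particular, $G/H$ is quasi-isometric to $X_H$.

**Lemma 2.** *The vertices of $X$ can be labelled by $(i,A,B,w)\in\mathbb Z\times P^3$ so that $P$ acts by translating $w$, and the two upper neighbours of $(i,A,B,w)$ are*
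$$\bigl(i+1,\ u(A+\varepsilon),\ sB,\ w+\varepsilon B\bigr),\qquad\varepsilon\in\mathbb F_2.\tag{1}$$
*Here $u(A+\varepsilon)$ is a product of polynomials, and $sB$ is computed in the module $P$.*

*Proof.* Put $U_i(A)=\cdots x_{i-2}^{A_2}x_{i-1}^{A_1}$ and $V_i(B)=\cdots x_{i+2}^{B_2}x_{i+1}^{B_1}$. Each coset of $\langle x_i\rangle$ has a unique representative $wU_i(A)V_i(B)$, which defines its label. Formula (1) follows from
$$
\begin{aligned}
wU_i(A)V_i(B)x_i^\varepsilon&=(w+\varepsilon B)\,U_i(A)\,x_i^\varepsilon\,V_i(B)\\
&=(w+\varepsilon B)\,U_{i+1}(u(A+\varepsilon))\,V_{i+1}(sB)\,x_{i+1}^{B_1}.\qquad\square
\end{aligned}
$$

The graph $X_H$ has the same description with $w\in P/H$. It covers the graph $\mathrm{DL}=X_P$, in which $(i,A,B)$ is adjacent to $(i+1,A',B')$ exactly when $A=sA'$ and $B'=sB$. This is the Diestel–Leader graph $\mathrm{DL}(2,2)$, the horocyclic product of two 3-regular trees (see [Wo]). The element $b$ acts on $\mathrm{DL}$ by $(i,A,B)\mapsto(-i,B,A)$.

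For $r\ge1$ put
$$\rho(r)=\min\{\operatorname{dist}_X(o,wo):w\in P,\ \deg w\ge r\}.$$
Since $X$ is locally finite and $P$ acts freely, $\rho(r)\to\infty$.

**Lemma 3.**

1. *If $H\supset P_{r-1}$, then distinct vertices in a fibre of $X_H\to\mathrm{DL}$ are at distance at least $\rho(r)$.*
2. *If $H\cap P_m=H'\cap P_m$ and $\rho(m+1)>2R+1$, then any $R$-ball in $X_H$ is isomorphic to any $R$-ball in $X_{H'}$, by an isomorphism preserving centres and height differences.*

*Proof.* As $P$ is central and $G$ is transitive, $\operatorname{dist}(v,wv)=\operatorname{dist}(o,wo)$ for all $v\in X$. This gives (1).

For (2), transitivity of $G^+$ lets us centre both balls at the image of $o$. Two vertices $y,y'$ in the $R$-ball about $o$ have equal, respectively adjacent, images in $X_H$ exactly when $\operatorname{dist}(y,wy')$ is $0$, respectively $1$, for some $w\in H$. Such a $w$ moves $o$ by at most $2R+1$, so it lies in $P_m$. $\square$

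## 3. Equal spectral measures and growth functions

In this section $(\Gamma,S)$ is any one of
$$(G,\{a,b,c,d\}),\qquad(G,\{a,b,c\}),\qquad(G^+,\{ab,ac,ba,ca\}),$$
and $\mathcal B_n$ is its ball of radius $n$ about $1$.

**Lemma 4.** *For every $\lambda\in\mathcal O^\times$, the Cayley graph of $(\Gamma,S)$ has an automorphism $\Theta_\lambda$ such that $\Theta_\lambda(1)=1$ and*
$$\Theta_\lambda(wg)=(\lambda w)\,\Theta_\lambda(g)\qquad(w\in P,\ g\in\Gamma).$$

*Proof.* By (1), the map $\theta_\lambda(i,A,B,w)=(i,A,\lambda B,\lambda w)$ is a height-preserving automorphism of $X$ fixing $e$. Define a permutation of $G$ by $\Theta_\lambda(g)e=\theta_\lambda(ge)$. It satisfies both identities.

The generators act on oriented edges as follows:

- $gae$ is the reverse of $ge$;
- $gde$ is the other edge with the same origin and the same vertical direction as $ge$;
- $gbe$ and $gce$ are the two edges with the same origin and the opposite vertical direction.

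The map $\theta_\lambda$ preserves these relations. Hence $\Theta_\lambda(gY)=\Theta_\lambda(g)Y$ for $Y=\{a\},\{d\},\{b,c\}$, and therefore for $Y=S$. In particular, $\Theta_\lambda$ preserves $\Gamma=\langle S\rangle$. $\square$

The next lemma is needed only for growth functions.

**Lemma 5.** *For $g\in\mathcal B_n$, the set $E_g=\{w\in P:wg\in\mathcal B_n\}$ is a union of at most two discs.*

*Proof.* The ball $\mathcal B_n$ is a finite union of products of the sets $\{a\}$, $\{1,d\}=\langle x_0\rangle$ and $\{b,c\}=\langle x_0\rangle b$. Between consecutive factors $\langle x_0\rangle$ in such a product stands one of $1,a,b,ba$, and each of these moves $0$ by at most $1$. Move all elements of $D$ to the right and delete repeated adjacent factors. The product becomes $N_{\mathbf i}\delta$, where $\delta\in D$ and
$$N_{\mathbf i}=\langle x_{i_1}\rangle\cdots\langle x_{i_l}\rangle,\qquad|i_{k+1}-i_k|=1 .$$

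Write $g=w_0x_J\delta$ with $w_0\in P$. Then $w_0+E_g$ is a finite union of sets
$$Z_{\mathbf i}=\{w\in P:wx_J\in N_{\mathbf i}\}.$$
Discs with a common point are nested. So it suffices to show that every nonempty $Z_{\mathbf i}$ is a disc containing $0$ or the element $x_J^{-2}\in P$. The case $l=0$ is trivial.

If $Z_{\mathbf i}$ is nonempty, then $J\subset[\min\mathbf i,\max\mathbf i]$. Some subsequence of $\mathbf i$ runs through this interval in increasing or decreasing order. Thus $N_{\mathbf i}$ contains $x_J$ or $x_J^{-1}$, and $Z_{\mathbf i}$ contains $0$ or $x_J^{-2}$.

Next, $w\in Z_{\mathbf i}$ if and only if some path in $X$ with height sequence $\mathbf i$ joins $(i_1,\langle x_{i_1}\rangle)$ to $(i_l,wx_J\langle x_{i_l}\rangle)$. The images of these endpoints in $\mathrm{DL}$ do not depend on $w$. A path in $\mathrm{DL}$ with these endpoints and heights is a pair $(\mathbf A,\mathbf B)$ of coordinate sequences, which can be chosen independently. Let $z(\mathbf A,\mathbf B)$ be the last coordinate of the endpoint of its lift starting at $(i_1,0,0,0)$. Then $Z_{\mathbf i}$ is a translate of the set of values of $z$.

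The admissible sequences $\mathbf B$ form a coset of a finite $\mathcal O$-submodule of $P^l$. For fixed $\mathbf A$, formula (1) shows that $z$ is $\mathcal O$-linear in $\mathbf B$. So the values in each row of the matrix $(z(\mathbf A,\mathbf B))$ form a disc. The automorphism $b$ of $X$ commutes with $P$ and exchanges the two coordinates, so the same holds for each column.

Every row disc meets every column disc. The largest of all these discs therefore contains every value of $z$, and the set of values is a disc. $\square$

**Proposition 6.** *For $H\le P$, the spectral measure and the growth function of $(\Gamma/H,S)$ depend only on the sequence $(|H\cap P_m|)_{m\ge0}$.*

*Proof.* Let $p_n(g)$ be the probability that the simple random walk on $(\Gamma,S)$ goes from $1$ to $g$ in $n$ steps. By Lemma 4, $p_n(\lambda w)=p_n(w)$ for $w\in P$ and $\lambda\in\mathcal O^\times$. The return probability in $\Gamma/H$ is therefore
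$$\sum_{w\in H}p_n(w)=p_n(1)+\sum_{m\ge1}\bigl(|H\cap P_m|-|H\cap P_{m-1}|\bigr)\,p_n(u^m).$$
This proves the first assertion.

The $n$-ball in $\Gamma/H$ is the image of $\mathcal B_n$. The map $\Theta_\lambda$ permutes $\mathcal B_n$, and $E_{\Theta_\lambda(g)}=\lambda E_g$. So the cardinality of this image is
$$\sum_{g\in\mathcal B_n}\frac1{|E_g\cap H|}=\sum_{g\in\mathcal B_n}\int_{\mathcal O^\times}\frac{d\lambda}{|\lambda E_g\cap H|},\tag{2}$$
where $d\lambda$ is Haar probability measure.

Since $0\in E_g$, Lemma 5 leaves two cases. If $E_g=P_i$, the integrand is $1/|H\cap P_i|$. Otherwise $E_g=P_i\sqcup(w+P_j)$ with $k=\deg w>j$, and
$$|\lambda E_g\cap H|=|H\cap P_i|+|(\lambda w+P_j)\cap H|.$$
The last term is either $0$ or $|H\cap P_j|$. Since $\lambda w$ is uniformly distributed on $P_k\setminus P_{k-1}$, the mean of that term is
$$2^{j-k+1}\bigl(|H\cap P_k|-|H\cap P_{k-1}|\bigr).$$
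Its distribution is thus determined by the numbers $|H\cap P_m|$, and so is (2). $\square$

## 4. Two different geometries at infinity

A *line* in $X_H$ is a path $\ell:\mathbb Z\to X_H$ with $h(\ell(i))=i$. The lines of $\mathrm{DL}$ are exactly
$$i\longmapsto(i,\ u^i\alpha+\mathcal O,\ s^i\beta+\mathcal O),\qquad(\alpha,\beta)\in\mathbb K^2 .$$
Write $\alpha=\sum_i\varepsilon_is^i$. By (1), along a lift of this line to $X_H$ the last coordinate changes by $\varepsilon_is^i\beta$ between heights $i$ and $i+1$. This increment vanishes in $P$ for large $|i|$. So the last coordinate has eventual values $w^+,w^-\in P/H$ as $i\to\pm\infty$, and
$$w^++w^-=\text{the class of }\alpha\beta\text{ in }P/H.\tag{3}$$

Call $(\alpha,w^+)$ the *upper end* of the line and $(\beta,w^-)$ its *lower end*. Two lines have the same upper end exactly when they coincide at all sufficiently large heights, and similarly for lower ends. Each pair of ends satisfying (3) belongs to exactly one line. Thus the lines are the edges of a simple bipartite graph whose vertices are the ends. We call it the *incidence graph* of $X_H$.

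For $r\ge1$ and $\eta\in\{0,1\}$, define a surjection
$$\pi_{r,\eta}:P\to\mathbb F_2^3,\qquad\pi_{r,\eta}(w)=(w_r,\ w_{r+1},\ w_{r+2}+\eta w_{r+3}).$$
Let $X_{r,\eta}=X_{\ker\pi_{r,\eta}}$, and let $\mathcal I_{r,\eta}$ be its incidence graph. Each side of $\mathcal I_{r,\eta}$ is a copy of $\mathbb K\times\mathbb F_2^3$. Vertices $(\alpha,v)$ and $(\beta,v')$ on opposite sides are adjacent when $v+v'=\pi_{r,\eta}(\alpha\beta)$.

**Proposition 7.** *The graphs $\mathcal I_{r,0}$ and $\mathcal I_{r,1}$ are not isomorphic.*

*Proof.* Write $\pi=\pi_{r,\eta}$ and $W_\eta=\operatorname{span}_{\mathbb F_2}(1,s,s^2+\eta s^3)$. Let $\operatorname{res}$ denote the coefficient of $s^{-1}$. The coordinates of $\pi$ are the maps $w\mapsto\operatorname{res}(s^{r-1}fw)$, where $f$ runs through the given basis of $W_\eta$. The pairing $\operatorname{res}(xy)$ on $\mathbb K$ is nondegenerate. Hence, for $\gamma_1,\dots,\gamma_k\in\mathbb K$,
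$$\beta\mapsto(\pi(\gamma_1\beta),\dots,\pi(\gamma_k\beta))\quad\text{has rank}\quad\dim(\gamma_1W_\eta+\dots+\gamma_kW_\eta).\tag{4}$$

Call a set $\{\alpha\}\times\mathbb F_2^3$ on either side a *block*. By (4) with $k=1$, two distinct vertices on the same side have a common neighbour exactly when they lie in different blocks. So the graph is connected. An isomorphism must preserve or exchange the sides, and must send blocks to blocks.

Take three distinct blocks on one side, indexed by $\alpha_0,\alpha_1,\alpha_2$. Count the triples of vertices, one from each block, that have a common neighbour. These are the triples $(v+\pi(\alpha_j\beta))_{j=0,1,2}$. By (4), their number is
$$2^{3+\dim(W_\eta+\lambda W_\eta)},\qquad\lambda=\frac{\alpha_2+\alpha_0}{\alpha_1+\alpha_0}\notin\{0,1\}.$$
For $\eta=0$ and $(\alpha_0,\alpha_1,\alpha_2)=(0,1,s)$, this is $2^7$. We show that for $\eta=1$ it is always at least $2^8$, that is, $\dim(W_1\cap\lambda W_1)\le1$.

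The six products of two basis elements of $W_1$ are
$$1,\quad s,\quad s^2,\quad s^2+s^3,\quad s^3+s^4,\quad s^4+s^6.$$
They are linearly independent, so multiplication $\operatorname{Sym}^2W_1\to\mathbb K$ is injective.

Suppose $f,g\in W_1$ are independent and that $f'=\lambda f$ and $g'=\lambda g$ lie in $W_1$. Then $fg'=gf'$ in $\mathbb K$, and hence in the polynomial ring $\operatorname{Sym}W_1$. In that ring $f$ and $g$ are non-proportional linear forms, so $f$ divides the nonzero linear form $f'$. Thus $f'=f$ and $\lambda=1$, a contradiction. $\square$

## 5. Quasi-isometries preserve the incidence graph

Let $\kappa\ge1$ be an integer. A *$\kappa$-equivalence* between connected graphs $Y,Y'$ is a pair of $\kappa$-Lipschitz maps on vertices, $\varphi:Y\to Y'$ and $\psi:Y'\to Y$, such that $\psi\varphi$ and $\varphi\psi$ move every vertex by at most $\kappa$. Two graphs are quasi-isometric exactly when they are $\kappa$-equivalent for some $\kappa$. Composing a $\kappa$-equivalence with a $\kappa'$-equivalence gives a $2\kappa\kappa'$-equivalence.

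We use the following **compactness principle**. Suppose that $H_j\to H$ and $H'_j\to H'$, meaning that the intersections with each $P_m$ eventually agree. Let $(\varphi_j,\psi_j)$ be $\kappa$-equivalences between $X_{H_j}$ and $X_{H'_j}$, and choose vertices $v_j\in X_{H_j}$. By Lemma 3(2), we can identify larger and larger balls about $v_j$ and $\varphi_j(v_j)$ with balls about fixed vertices of $X_H$ and $X_{H'}$, preserving height differences. Balls are finite, so a diagonal argument gives a subsequence converging pointwise to a $\kappa$-equivalence between $X_H$ and $X_{H'}$.

Eskin, Fisher and Whyte proved that quasi-isometries of Diestel–Leader graphs permute the level sets of the height function up to bounded distance, with a bound uniform in the quasi-isometry constants. The result is stated in [EFW0, §2]. For $\mathrm{DL}(n,n)$ it is proved in [EFW2, Theorem 2.1] together with [EFW1, §6]. We need only the following form.

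**Theorem 8 (Eskin–Fisher–Whyte).** *For every $\kappa$ there is an integer $C$ such that, for every $\kappa$-equivalence $(\varphi,\psi)$ of $\mathrm{DL}$ with itself,*
$$h(x)=h(y)\quad\Longrightarrow\quad|h(\varphi x)-h(\varphi y)|\le C.$$

Both $X_{r,0}$ and $X_{r,1}$ are eightfold covers of $\mathrm{DL}$, so they are quasi-isometric. We show that the constants must tend to infinity with $r$.

**Proposition 9.** *For every $\kappa$ there is $r(\kappa)$ such that $X_{r,0}$ and $X_{r,1}$ are not $\kappa$-equivalent for any $r\ge r(\kappa)$.*

*Proof.* Take $C$ from Theorem 8, and put $m=\kappa^2+2\kappa+C+1$ and $L=\kappa m$.

**Step 1.** *For large $r$, if $(\varphi,\psi)$ is a $\kappa$-equivalence between $X_{r,\eta}$ and $X_{r,1-\eta}$ and $\ell$ is a line, then $j\mapsto h(\varphi\ell(jm))$ is strictly monotone.*

First let $(\varphi,\psi)$ be a $\kappa$-equivalence of $\mathrm{DL}$ with itself. Given $x,y$, there is a vertex at height $h(x)$ and at distance $|h(x)-h(y)|$ from $y$. Theorem 8, applied to $(\psi,\varphi)$, therefore gives
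$$|h(\psi x)-h(\psi y)|\le C+\kappa|h(x)-h(y)|.$$
For a line $\ell$, put $q(i)=h(\varphi\ell(i))$. Taking $x=\varphi\ell(i)$ and $y=\varphi\ell(j)$ gives
$$|i-j|\le2\kappa+C+\kappa|q(i)-q(j)|.$$
Hence
$$|q(i)-q(j)|>\kappa\quad\text{whenever }|i-j|\ge m.\tag{5}$$

We claim that $q(i)$ lies strictly between $q(i-m)$ and $q(i+m)$. If not, these two values lie on the same side of $q(i)$. By symmetry we may assume that $q(i-m)$ lies between $q(i)$ and $q(i+m)$. As $q$ is $\kappa$-Lipschitz, some $j\in[i,i+m]$ then satisfies $|q(j)-q(i-m)|\le\kappa$. This contradicts (5).

Now suppose that this betweenness property fails, at some $\ell$ and $i$, for $\kappa$-equivalences between $X_{r,\eta}$ and $X_{r,1-\eta}$ with $r$ arbitrarily large. Since $\ker\pi_{r,\eta}\supset P_{r-1}$, the compactness principle with base points $\ell(i)$ gives a $\kappa$-equivalence of $\mathrm{DL}$ with itself. Along a further subsequence, the segments $\ell([i-m,i+m])$ are all identified with one segment of a line in $\mathrm{DL}$. Betweenness fails on that segment, a contradiction. This proves Step 1.

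From now on, let $r$ be large enough that Step 1 applies and $\rho(r)>22\kappa L$.

**Step 2.** *Let $(y_j)_{j\in\mathbb Z}$ be vertices of $X_{r,\eta}$ with $\operatorname{dist}(y_j,y_{j+1})\le L$ and strictly monotone heights $h_j$. Then some line $\ell'$ satisfies $\operatorname{dist}(y_j,\ell'(h_j))\le4L$ for all $j$.*

We may assume that $h_j$ increases. Let $\bar y_j=(h_j,A^{(j)},B^{(j)})$ be the image of $y_j$ in $\mathrm{DL}$, and put $\alpha_j=s^{h_j}A^{(j)}\in\mathbb K$.

Along an edge between heights $i$ and $i+1$, the quantity $s^hA$ is unchanged modulo $s^i\mathcal O$. A shortest path from $\bar y_j$ to $\bar y_{j+1}$ stays at heights at least $h_j-L$. Thus $\alpha_{j+1}-\alpha_j\in s^{h_j-L}\mathcal O$. It follows that $\alpha_j$ converges to some $\alpha\in\mathbb K$ as $j\to+\infty$, and
$$A^{(j)}-u^{h_j}\alpha\in P_L\quad\text{for all }j.$$
Symmetrically, letting $j\to-\infty$ gives $\beta\in\mathbb K$ with $B^{(j)}-s^{h_j}\beta\in P_L$ for all $j$.

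Let $\bar\ell$ be the line of $\mathrm{DL}$ given by $(\alpha,\beta)$. Two vertices at the same height whose coordinates differ by elements of $P_L$ are joined by a path going down $L$ steps, up $2L$ steps and down $L$ steps. Lift such a path from $\bar y_j$ to $\bar\ell(h_j)$, starting at $y_j$, and call its endpoint $y'_j$.

The lift of $\bar\ell([h_j,h_{j+1}])$ starting at $y'_j$ ends in the fibre of $y'_{j+1}$, at distance at most $L+4L+L+4L$ from $y'_{j+1}$. By Lemma 3(1), it ends at $y'_{j+1}$. So all the $y'_j$ lie on a single lift $\ell'$ of $\bar\ell$.

**Step 3.** *If two lines in $X_{r,\eta}$ satisfy $\operatorname{dist}(\ell_1(i),\ell_2(i))<\rho(r)$ for arbitrarily large $i$, they have the same upper end. The analogous statement holds for lower ends.*

For each such $i$, the parameters $\alpha$ of the two lines agree modulo $s^{i-\rho(r)}\mathcal O$, as in Step 2. They are therefore equal. So $\ell_1(i)$ and $\ell_2(i)$ lie in the same fibre for all large $i$. Lemma 3(1) gives $\ell_1(i)=\ell_2(i)$ for arbitrarily large $i$, so the upper ends agree. The argument for lower ends is symmetric.

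**Step 4.** Suppose that $(\varphi,\psi)$ is a $\kappa$-equivalence between $X_{r,0}$ and $X_{r,1}$. For each line $\ell$ of $X_{r,0}$, apply Steps 1 and 2 to $y_j=\varphi\ell(jm)$, and call the resulting line $\Phi(\ell)$. Every vertex of $\varphi(\ell)$ is within $5L$ of $\Phi(\ell)$. Define $\Psi$ from $\psi$ in the same way.

Every $\ell(i)$ lies within $\kappa+5\kappa L+5L\le11\kappa L$ of the line $\Psi\Phi(\ell)$. It is therefore within $22\kappa L$ of the vertex of that line at height $i$. By Step 3, $\Psi\Phi(\ell)=\ell$. Likewise $\Phi\Psi$ is the identity.

If $\ell_1$ and $\ell_2$ share an end, their sequences $(y_j)$ agree on a half-line of indices. At the corresponding heights, which tend to $+\infty$ or $-\infty$, the lines $\Phi(\ell_1)$ and $\Phi(\ell_2)$ are within $8L$ of each other. By Step 3 they share an end. The same holds for $\Psi$.

Thus $\Phi$ is a bijection from the edges of $\mathcal I_{r,0}$ to those of $\mathcal I_{r,1}$ that preserves, in both directions, the relation of sharing a vertex. In a simple bipartite graph of minimum degree at least $2$, the maximal sets of pairwise meeting edges are exactly the stars of vertices. So $\Phi$ induces an isomorphism $\mathcal I_{r,0}\cong\mathcal I_{r,1}$, contrary to Proposition 7. $\square$

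## 6. Proof of Theorem 1

### Choice of the groups

We choose positive integers $r_1<r_2<\cdots$, all congruent to $1$ modulo $5$, and auxiliary integers $R_n$. Write $m_n=r_n+3$ for $n\ge1$, and start with $m_0=R_0=0$. At stage $n$, put
$$\Delta_n=\max_{w\in P_{m_{n-1}}}\operatorname{dist}_X(o,wo),\qquad\kappa_n=4n(\Delta_n+1)^2 .$$
Choose $r_n\equiv1\pmod5$ larger than $m_{n-1}$, $R_{n-1}$ and $r(\kappa_n)$. By Proposition 9 and the compactness principle, there is $R_n$ with the following property:

$(*_n)$ If $H^{(0)},H^{(1)}\le P$ satisfy $H^{(\eta)}\cap P_{R_n}=\ker\pi_{r_n,\eta}\cap P_{R_n}$ for $\eta=0,1$, then $X_{H^{(0)}}$ and $X_{H^{(1)}}$ are not $\kappa_n$-equivalent.

For $\xi\in\{0,1\}^{\mathbb N}$, define
$$H_{\xi,n}=\bigcap_{k\ge n}\ker\pi_{r_k,\xi_k},\qquad H_\xi=H_{\xi,1},\qquad\Gamma_\xi=G/H_\xi,\qquad\Gamma_\xi^+=G^+/H_\xi .$$
The algebraic assertions of the theorem follow from Section 2.

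The intervals $[r_n,r_n+3]$ are disjoint. So $H_\xi$ has a basis consisting of the monomials $u^k$ with $k$ outside these intervals, together with the elements
$$u^{r_n+3}+\xi_nu^{r_n+2},\qquad n\ge1.\tag{6}$$

### Part (1)

We have $H_{\xi,n}=H_\xi+P_{m_{n-1}}$. The covering $X_{H_\xi}\to X_{H_{\xi,n}}$ therefore has fibres of diameter at most $\Delta_n$. Together with any section, it is a $(\Delta_n+1)$-equivalence. If $\xi$ and $\xi'$ agree from index $n$ on, then $H_{\xi,n}=H_{\xi',n}$, and so $\Gamma_\xi$ and $\Gamma_{\xi'}$ are quasi-isometric.

Conversely, suppose that $\xi$ and $\xi'$ differ infinitely often and that $X_{H_\xi}$ and $X_{H_{\xi'}}$ are $\kappa$-equivalent. Choose $n\ge\kappa$ with $\xi_n\ne\xi'_n$. By composition, $X_{H_{\xi,n}}$ and $X_{H_{\xi',n}}$ are $\kappa_n$-equivalent. Since $r_{n+1}>R_n$,
$$H_{\xi,n}\cap P_{R_n}=\ker\pi_{r_n,\xi_n}\cap P_{R_n},$$
and the same holds for $\xi'$. This contradicts $(*_n)$.

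### Part (2)

The basis elements of $H_\xi$ listed in and before (6) have distinct degrees, and these degrees do not depend on $\xi$. Hence $|H_\xi\cap P_m|$ does not depend on $\xi$. By Proposition 6, each of the three families has a single spectral measure $\mu$ and a single growth function.

It remains to prove unitary equivalence. Since $u^{5k}\in H_\xi$ for all $k\ge1$, the elements $x_{5j}$ commute in $\Gamma_\xi$. So the subgroup $\langle x_0,t^5\rangle\le\Gamma_\xi^+$ is isomorphic to $(\mathbb Z/2)\wr\mathbb Z$, whose nontrivial conjugacy classes are infinite. Left translations by this subgroup generate a $\mathrm{II}_1$ factor commuting with $M$.

This factor contains a unital copy of the $k\times k$ matrices for every $k$. Thus, for every $k$, the operator $M$ is a direct sum of $k$ unitarily equivalent operators. Its spectral multiplicity is therefore infinite almost everywhere.

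The vector $\delta_1$ is cyclic for the commutant of $M$, so a spectral projection of $M$ vanishes exactly when its Borel set is $\mu$-null. By the Hahn–Hellinger theorem (see [dlH, §2]), $M$ is unitarily equivalent to multiplication by $x$ on $L^2(\mu)\otimes\ell^2(\mathbb N)$. This operator does not depend on $\xi$.

### Part (3)

For the first family, the upper bound follows the argument of [DG]. The element $\tau=(b+c+d-1)/2$ of the group algebra is self-adjoint, and $\tau^2=1$. In the right regular representation,
$$M-\tfrac14=\tfrac14a+\tfrac12\tau,\qquad\bigl(M-\tfrac14\bigr)^2=\tfrac5{16}+\tfrac18(a\tau+\tau a).$$
The last operator lies between $\frac1{16}$ and $\frac9{16}$. So the spectrum of $M$ is contained in $[-\frac12,0]\cup[\frac12,1]$.

For an amenable group, Hulanicki's theorem [Hu] says that the spectrum of a group algebra element in any unitary representation is contained in its spectrum in the regular representation. Our groups are solvable, hence amenable. Represent $\Gamma_\xi$ through its quotient $D$, sending $a$ and $b$ to plane reflections whose product is the rotation through $\theta$. Then $(a+b+c+d)/4$ has eigenvalues
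$$\tfrac14\pm\tfrac14\sqrt{5+4\cos\theta}.$$
As $\theta$ varies, these fill both intervals.

For the third family, the character of $\Gamma_\xi^+$ given by $t\mapsto e^{i\theta}$ and $x_0\mapsto1$ sends $(ab+ac+ba+ca)/4$ to $\cos\theta$. So the spectrum is $[-1,1]$. This completes the proof of Theorem 1. $\square$

## References

[Ba] L. Babai, *Spectra of Cayley graphs*, J. Combin. Theory Ser. B 27 (1979), 180–189.

[Bo] B. H. Bowditch, *Continuously many quasi-isometry classes of 2-generator groups*, Comment. Math. Helv. 73 (1998).

[CM] D. I. Cartwright, W. Młotkowski, *Harmonic analysis for groups acting on triangle buildings*, J. Austral. Math. Soc. Ser. A 56 (1994).

[CMSZ] D. I. Cartwright, A. M. Mantero, T. Steger, A. Zappa, *Groups acting simply transitively on the vertices of a building of type $\tilde A_2$, I and II*, Geom. Dedicata 47 (1993).

[DG] A. Dudko, R. Grigorchuk, *On the question "Can one hear the shape of a group?" and a Hulanicki type theorem for graphs*, Israel J. Math. 237 (2020); arXiv:1809.04008.

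[dlH] P. de la Harpe, *Spectral multiplicity functions of adjacency operators of graphs and cospectral infinite graphs*, arXiv:2308.04339.

[EFW0] A. Eskin, D. Fisher, K. Whyte, *Quasi-isometries and rigidity of solvable groups*, Pure Appl. Math. Q. 3 (2007); arXiv:math/0511647.

[EFW1] A. Eskin, D. Fisher, K. Whyte, *Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs*, Ann. of Math. 176 (2012), 221–260.

[EFW2] A. Eskin, D. Fisher, K. Whyte, *Coarse differentiation of quasi-isometries II: Rigidity for Sol and lamplighter groups*, Ann. of Math. 177 (2013), 869–910.

[GNP] R. Grigorchuk, T. Nagnibeda, A. Pérez, *On spectra and spectral measures of Schreier and Cayley graphs*, Int. Math. Res. Not. (2022); arXiv:2007.03309.

[Gr] R. Grigorchuk, *Degrees of growth of finitely generated groups and the theory of invariant means*, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).

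[Ha] P. Hall, *Finiteness conditions for soluble groups*, Proc. London Math. Soc. (3) 4 (1954).

[Hu] A. Hulanicki, *Means and Følner condition on locally compact groups*, Studia Math. 27 (1966).

[KL] B. Kleiner, B. Leeb, *Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings*, Publ. Math. IHÉS 86 (1997).

[Su] T. Sunada, *Riemannian coverings and isospectral manifolds*, Ann. of Math. 121 (1985).

[Wo] W. Woess, *Lamplighters, Diestel–Leader graphs, random walks, and harmonic functions*, Combin. Probab. Comput. 14 (2005).
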